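# A Bochner theorem with infinitely many missing degrees on the Bannai–Ito and Wilson grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify Dunkl shift operators with infinitely many polynomial eigenfunctions, allowing infinitely many missing degrees and assuming no orthogonality. If both parities occur among the degrees, then either the operator is a Darboux transform of the Bannai–Ito operator, or the degrees form a finite union of lacunary sequences. The second alternative requires a non-real pole of the coefficients. The same dichotomy holds, with an explicit list of classical operators, for all Dunkl shift operators of linear growth and for all second-order difference operators on the Wilson grid.

**Keywords:** exceptional orthogonal polynomials, Dunkl shift operator, Bannai–Ito polynomials, Wilson polynomials, Darboux transformation

**MSC:** 33C45, 33C47, 39A06

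## 1. Introduction

### 1.1. Bannai–Ito and Wilson operators

Let $Rf(x)=f(-x)$ and $Tf(x)=f(x+1)$. We write $f^*(x)=TRf(x)=f(-x-1)$ and $x'=x+\frac12$. A *Dunkl shift operator* and an *operator of Wilson type* are, respectively,
$$H=A(x)R+B(x)TR+C(x),\qquad L=A(x)T+A(-x)T^{-1}+C(x),$$
with coefficients in $\mathbb C(x)$ and $A,B\ne0$. For $L$, we require $C$ and all eigenpolynomials to be even. We say that $H$ has *linear growth* if $A,B=O(x)$ at infinity. The *degree set* $X$ of an operator is the set of degrees of its eigenpolynomials.

The following operators will be called *classical*. Here $P,Q$ are polynomials and $v\in\mathbb C$.

- **(I)** $\dfrac{P(x)}{2x}(R-I)+\dfrac{Q(x)}{2x+1}(TR-I)+v$, where $(\deg P,\deg Q)$ is $(2,2)$, $(2,1)$ or $(1,2)$.
- **(II)** $\mathcal A(t)(TR-I)+\mathcal A(-t)(R-I)+v$, where $t=2x+\frac12$, $\mathcal A(t)=\dfrac{P(t)}{2t(2t+1)}$ and $\deg P=3$.
- **(III)** $A(x)(T-I)+A(-x)(T^{-1}-I)+v$, where $A(x)=\dfrac{P(x)}{2x(2x+1)}$ and $\deg P\in\{3,4\}$.

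The operators (I) are linear combinations of the Hecke generators used in [6]. If $P,Q$ are quadratic with opposite leading coefficients, (I) is the *Bannai–Ito operator* [1, 13], up to an affine change of eigenvalue. The operators (III) are those of the continuous dual Hahn and Wilson polynomials. Finally, (II) is the continuous dual Hahn operator in the variable $t$.

### 1.2. Exceptional orthogonal polynomials

Bochner's theorem [3] classifies the second-order differential operators with eigenpolynomials of every degree. Analogues are known on the Askey–Wilson grid and its limits [7, 9, 14] and for Dunkl shift operators [13]. Exceptional families miss some degrees. On discrete grids they have been constructed by Darboux transformations; see, for example, [4, 11]. For differential operators with *finitely many* missing degrees, García-Ferrero, Gómez-Ullate and Milson [5] proved that Darboux transformations produce all exceptional families.

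Luo and Tsujimoto [10] constructed exceptional Bannai–Ito polynomials and found that some of their families miss every odd degree. They therefore proposed to drop the finiteness of the set of missing degrees from the definition of an exceptional family. This raises the problem of classifying operators in the enlarged sense. The method of [5] starts from an invariant polynomial space of finite codimension, which is now unavailable.

### 1.3. Main results

Extending [10, Theorem 2.5], we call $H$ a *Darboux transform* of $H_0$ if
$$\mathcal FH_0=H\mathcal F,\quad \mathcal BH=H_0\mathcal B,\quad \mathcal B\mathcal F=\pi(H_0),\quad \mathcal F\mathcal B=\pi(H)\tag{1.1}$$
for a nonzero polynomial $\pi$ and operators $\mathcal F,\mathcal B$ in the algebra generated by $\mathbb C(x)$, $R$ and $TR$. For operators of Wilson type, $\mathcal F,\mathcal B$ are to be difference operators with rational coefficients that commute with $R$. This is an equivalence relation, and it includes conjugation by a rational function (an even one for $L$).

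A set of integers is *sparse* if it is a finite union of finite sets and of sequences with $\liminf n_{k+1}/n_k>1$. A sparse set has $O(\log N)$ elements below $N$.

**Theorem 1.1.** *Let $H$ be a Dunkl shift operator whose degree set $X$ is infinite and contains an even and an odd number. Then at least one of the following holds.*

*(a) $H$ is a Darboux transform of a Bannai–Ito operator.*

*(b) $X$ is sparse, and some coefficient of the operator has a non-real pole with rational real part.*

**Theorem 1.2.** *A Dunkl shift operator of linear growth with infinite degree set is a Darboux transform of an operator (I) or (II), or satisfies (b). An operator of Wilson type with infinite degree set is a Darboux transform of an operator (III), or satisfies (b).*

Thus a degree set as thin as the squares already forces the operator to come from a classical one. If all poles are real, any infinite degree set does so.

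**Corollary 1.3.** *Let $\mathcal H$ be a Dunkl shift operator of linear growth or an operator of Wilson type. The following are equivalent, where $g$ denotes a nonzero polynomial, even in the Wilson case:*

1. *$\mathcal H$ is a Darboux transform of a classical operator;*
2. *some $g\mathcal Hg^{-1}$ has an infinite degree set with bounded gaps;*
3. *some $g\mathcal Hg^{-1}$ has a degree set that is not sparse.*

In Section 2 we rewrite the eigenvalue problem as a $2\times2$ system and define its critical points. These are measured by orders of products of transfer matrices, as in van Hoeij's theory of finite singularities [8].

In Section 3 we attach to each eigenpolynomial a trigonometric function $S_n$, in effect a connection coefficient in the sense of Birkhoff [2]. In Section 4 we show that a zero of $S_n$ forces a relation between $\log n$ and a Puiseux series in $1/n$. This gives the dichotomy.

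In Section 5 we recover the operator from $S_n$ by a rigidity argument (see [12] for rigidity of symmetric difference equations) and prove the theorems. Section 6 lists what remains open.

## 2. The associated difference system

### 2.1. Behaviour at infinity

Put $V=A+B+C$ for $H$, and $V=A(x)+A(-x)+C$ for $L$. If $H$ has linear growth, write
$$A=ax+a_0+O(1/x),\qquad B=bx'+b_0+O(1/x).$$

**Lemma 2.1.** *Suppose that $X$ is infinite.*

*(i) If $X$ contains both parities, then $H$ has linear growth and $a+b=0$.*

*(ii) If $H$ has linear growth and an eigenpolynomial of even degree $n$ with eigenvalue $\lambda$, then $V=v+v_1/x+\cdots$ and*
$$(\lambda-v+a_0+b_0)^2+ab\,n^2-2(a_0b-ab_0)\,n=(a_0+b_0)^2-2(a+b)v_1.\tag{2.1}$$

*(iii) For $L$ we have $A=a_2x^2+a_1x+O(1)$ and $V=v+O(1/x)$. The eigenvalue in degree $n$ is $a_2n(n-1)+2a_1n+v$.*

*Proof.* (i) An eigenpolynomial $p$ of degree $n$ satisfies
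$$V+(A+B)\Big(\frac{p(-x)}{p}-1\Big)+\frac Bx\cdot\frac{x\,(p^*-p(-x))}{p}=\lambda .$$
The coefficients of $V$, $A+B$, $B/x$ tend to $1$, $(-1)^n-1$, $(-1)^nn$. For two degrees of one parity and one of the other, these rows are independent. Hence $V$, $A+B$ and $B/x$ are bounded.

(ii) Let $p=x^n+c_1x^{n-1}+\cdots$ and $c_2=c_1-n/2$. Then
$$p(-x)/p=\exp(-2c_1/x+O(x^{-3})),\qquad p^*/p=\exp(-2c_2/x'+O(x^{-3})).$$
So $V$ is bounded, and the eigenvalue equation gives
$$\lambda=v-2(ac_1+bc_2),\qquad ac_1^2+bc_2^2=a_0c_1+b_0c_2-v_1/2.$$
Multiply the second relation by $a+b$. With $z=ac_1+bc_2$, substitute
$$(a+b)(ac_1^2+bc_2^2)=z^2+abn^2/4,\quad (a+b)c_1=z+bn/2,\quad (a+b)c_2=z-an/2.$$
This gives (2.1).

(iii) Let $A_e,A_o$ be the even and odd parts of $A$. In $Lp/p$, the coefficients of $V$, $A_e/x^2$, $A_o/x$ tend to $1$, $n(n-1)$, $2n$. Use three different degrees. ∎

Each eigenspace of polynomials has dimension at most two, by (2.2) below. So if there are infinitely many even degrees, the relation between $\lambda$ and $n$ must involve $n$.

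Two reductions preserve the statements of the theorems. The substitution $x\mapsto-x-\frac12$ exchanges $R$ and $TR$, so we may assume $b\neq0$. Conjugation by $x$ turns odd degrees into even ones, changes the signs of $a,b$, and keeps the non-real poles. Hence the odd and even parts of $X$ can be treated separately.

**Standing assumptions.** The operator is $L$, or $H$ of linear growth with $b\ne0$. We are given an infinite set $X_0$ of even integers and, for $n\in X_0$, an eigenpolynomial $p_n$ of degree $n$ with eigenvalue $\lambda_n$.

There are four cases, which define integers $m$ and $d$ with $|\lambda_n|^m\asymp n^d$.

| operator | $m$ | $d$ | eigenvalues |
|---|---|---|---|
| $H$, $a\ne0$ | 2 | 2 | $\lambda_n^2\sim-abn^2$ |
| $H$, $a=0\ne a_0$ | 2 | 1 | $\lambda_n^2\sim2a_0bn$ |
| $L$, $a_2\ne0$ | 1 | 2 | $\lambda_n\sim a_2n^2$ |
| $L$, $a_2=0\ne a_1$ | 1 | 1 | $\lambda_n\sim2a_1n$ |

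Up to a finite set, $X_0$ is a union of at most two infinite *branches*. On each branch, $\lambda_n$ is a convergent Puiseux series in $1/n$. We put $\varepsilon=(-1)^d$.

### 2.2. Transfer matrices and critical points

For $H$, let $Y=(p(x),p(-x))^t$, $\varpi=A^*B$ and
$$\mathsf M=\begin{pmatrix}\lambda-C^*&-B^*\\A^*&0\end{pmatrix}\begin{pmatrix}\lambda-C&-A\\B&0\end{pmatrix}.$$
For $L$, let $Y=(p(x+\frac12),p(x-\frac12))^t$, $\varpi=A(x')$ and
$$\mathsf M=\begin{pmatrix}\lambda-C(x')&-A(-x')\\A(x')&0\end{pmatrix}.$$
Put $M=\mathsf M/\varpi$ and $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. An eigenpolynomial $p$ gives
$$Y(x+1)=M(x)Y(x),\qquad Y(-x)=\sigma Y(x).\tag{2.2}$$
In both cases $\deg\varpi=d$ and
$$\mathsf M=\lambda^mE_{11}+O(\lambda^{m-1}),\qquad \det M=\varpi^*/\varpi,\qquad M^{-1}=\sigma M^*\sigma .$$

Write $\varpi^*(x)=\varpi_0\prod_\alpha(x+\alpha)^{k_\alpha}$, so that $\sum k_\alpha=d$. Define
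$$\Omega=\prod\Gamma(x+\alpha)^{k_\alpha},\quad W=\prod\Big(\frac{\Gamma(x+\alpha)}{\Gamma(x+1-\alpha)}\Big)^{k_\alpha},\quad S_\infty=\prod\Big(\frac{\pi}{\sin\pi(x+\alpha)}\Big)^{k_\alpha}.$$
Then
$$W(x+1)=\varepsilon\det M(x)\,W(x),\qquad S_\infty(x)=\frac{\Omega(x)\Omega(-x)}{W(-x)}.$$
The function $c(x)=W(x)/W(-x)=S_\infty(x)/S_\infty(-x)$ is $1$-periodic and bounded as $|\operatorname{Im}x|\to\infty$.

Fix $x_0>2$ exceeding by at least $2$ the moduli of all poles of the coefficients and all zeros of $A,B$. Given a class in $\mathbb C/\mathbb Z$, choose a representative $\zeta$ and an integer $j$ with $\operatorname{Re}\zeta>x_0$ and $\operatorname{Re}(j-\zeta)>x_0$. Put
$$\mathsf N(x)=\mathsf M(x-1)\cdots\mathsf M(x-j).$$
This is a polynomial in $\lambda$ with leading coefficient $E_{11}$. Let $\nu(\zeta)\ge0$ be the order of its pole at $x=\zeta$. It depends only on $\zeta$ modulo $\mathbb Z$. We call $\zeta$ *critical* if $\nu(\zeta)>0$.

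A critical point differs from a pole of a coefficient, or from its negative, by an element of $\frac12\mathbb Z$. Conjugating $H$ by a rational function $g$ replaces $\mathsf M(x)$ by $D(x+1)\mathsf M(x)D(x)^{-1}$, where $D=\operatorname{diag}(1,g(-x)/g(x))$. So it does not change $\nu$.

### 2.3. Darboux transformations

**Lemma 2.2.** *Let $M,M_0$ belong to two operators of the same kind. Suppose that a matrix $G$ over $\mathbb C(x)[\lambda]$ satisfies $\det G\ne0$ and*
$$G(x+1)M_0(x)=M(x)G(x),\qquad G(-x)=\sigma G(x)\sigma .\tag{2.3}$$
*Then the two operators are Darboux transforms of each other.*

*Proof.* Consider first $H$. The points $\dots,x-1,-x,x,-x-1,x+1,\dots$ form a path, and $H$ couples neighbours with nonzero coefficients. Hence $I,R,H,RH,H^2,\dots$ is a triangular basis of the algebra over $\mathbb C(x)$. Identify $\sum(f_k+g_kR)H^k$ with the row
$$\mathbf r=\Big(\sum f_k\lambda^k,\ \sum g_k\lambda^k\Big).$$
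Right multiplication by $H$ becomes multiplication by $\lambda$. Left multiplications by $T$ and $R$ become $\mathbf r\mapsto\mathbf r(x+1)M$ and $\mathbf r\mapsto\mathbf r(-x)\sigma$.

By (2.3), the map $\mathbf r\mapsto\mathbf rG$ carries these rules for $H$ to those for $H_0$. It is therefore right multiplication by an operator $\mathcal F$ with $H\mathcal F=\mathcal FH_0$.

All coefficients of $\det G$ in $\lambda$ solve the same first-order difference equation, so $\det G=\pi(\lambda)g(x)$. Applying the construction to $\pi(\lambda)G^{-1}$ gives $\mathcal B$, and (1.1) follows.

For $L$, identify $\sum(f_k+g_kT^{-1})L^k$ with $(\sum f_k(x')\lambda^k,\sum g_k(x')\lambda^k)$ and argue in the same way. Conjugation by $R$ becomes $\mathbf r\mapsto\mathbf r^*\sigma M$, which is also respected by $G$. So $\mathcal F$ and $\mathcal B$ commute with $R$. ∎

## 3. The second solution

Fix a large $n\in X_0$. Let $\lambda=\lambda_n$, and let $Y=(Y_1,Y_2)^t$ correspond to $p_n$.

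**Lemma 3.1.** *There is a meromorphic vector $q=(q_1,q_2)^t$, holomorphic for $\operatorname{Re}x>x_0$, such that*
$$q(x+1)=\varepsilon M(x)q(x),\qquad\det(Y,q)=W.$$
*It is $O_n(|x|^{K-n})$ as $x\to\infty$ in $\operatorname{Re}x\ge-1$, with $K$ independent of $n$. With $\check q(x)=\sigma q(-x)$, we have*
$$q+c\,\check q=S_nY,\qquad S_n=\det(c\,\check q,q)/W.\tag{3.1}$$
*Moreover $S_n(x+1)=\varepsilon S_n(x)$, $S_n(-x)=S_n(x)/c(x)$, and $S_n=O_n(e^{-d\pi|\operatorname{Im}x|})$ as $|\operatorname{Im}x|\to\infty$.*

*Proof.* Put $\varphi(x)=M_{12}(x)/(Y_1(x)Y_1(x+1))$ and
$$q=W\binom{0}{1/Y_1}-Y\sum_{k\ge0}\varepsilon^k(W\varphi)(x+k).$$
By Stirling's formula, $W$ is asymptotic to a fixed power of $x$ in $\operatorname{Re}x\ge-1$. This gives convergence and the stated bound. Substitution gives the two equations. The vector $q$ is holomorphic far to the right, hence for $\operatorname{Re}x>x_0$ by its difference equation.

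The vector $\check q$ solves the same difference equation, and $\det(Y,\check q)=-W(-x)$. Thus $\det(Y,q+c\check q)=0$, which proves (3.1) and the two symmetries of $S_n$.

Finally, (3.1) shows that $S_n\to0$ at both ends of the strip $0\le\operatorname{Re}x\le1$. Periodicity for $d=2$, and antiperiodicity for $d=1$, give the exponential bound. ∎

In particular, neither $Y$ nor $q$ vanishes for $\operatorname{Re}x>x_0$.

**Proposition 3.2.** *There are constants $\gamma_n\ne0$ and $\ell_n$, with $e^{\ell_n}=\varepsilon\lambda_n^m/\varpi_0$ and $\operatorname{Im}\ell_n\to0$, such that*
$$q(x)=\gamma_ne^{-\ell_nx}\,\Omega(x)Z_n(x),$$
*where $Z_n$ has an asymptotic expansion*
$$Z_n(x)\sim\hat Z(x)=\binom01+\sum_{k\ge1}z_k(x)\lambda^{-k}\qquad(\lambda=\lambda_n,\ n\to\infty).$$
*The expansion is locally uniform in $\operatorname{Re}x>x_0$. The $z_k$ are holomorphic there and independent of $n$.*

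*Proof.* Let $N=\lfloor n^\eta\rfloor$, with $\eta>0$ small. Put $h=n/x$ and $\upsilon=|h|(1+|h|)^{d-1}$.

*Step 1: a sector.* On each branch, Appendix A provides $\theta>0$, a function $\kappa(h)$ and an invertible holomorphic matrix $U(h)$ such that
$$\varepsilon\,U\!\left(\tfrac nx\right)^{-1}M(x)^{-1}U\!\left(\tfrac n{x+1}\right)=\operatorname{diag}(\kappa,\varepsilon/\kappa)+o(\upsilon)\tag{3.2}$$
uniformly in $\Sigma=\{|\arg x|\le\theta,\ |x|\ge N/2\}$. Here $U(\infty)=\sigma$ and $\|U^{\pm1}\|=O(1+1/|h|)$. The function $\kappa$ is positive for $h>0$ and satisfies
$$|\arg\kappa|\le\pi/4,\qquad|\kappa|-|\kappa|^{-1}\asymp\upsilon,\qquad\kappa=1+h+O(h^2)\quad(h\to0).$$

Write $U(h)^{-1}q=(y,\tilde y)^t$. By (3.2), if $|\tilde y|\le|y|$ holds at $x+1$, then it holds at $x$. So if it failed at some $x\in\Sigma$, it would fail at every $x+k$. Then (3.2) would give $0<|\tilde y(x+k)|\le|\tilde y(x+k+1)|$ for all large $k$, contrary to the decay of $q$. Hence, throughout $\Sigma$,
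$$|\tilde y|\le|y|\ne0,\qquad y(x)/y(x+1)=\kappa+o(\upsilon).$$

For fixed $n$, the bound on $q$ and the identity $\det(Y,q)=W$ give $\log|y|=O_n(\log|x|)$. Thus $(\log y)'\to0$ as $x\to\infty$ in smaller sectors. It follows that $\log y(x)-\log y(x+1)$ is the principal logarithm of the ratio, which is $O(\log(1+|h|))$ uniformly in $n$. Differentiating by Cauchy's estimate and summing over $x+k$ gives $(\log y)'=O(\log^2n)$ for $|x|\ge N$, $|\arg x|\le\theta/2$.

When $|x|\le10N$, we have $U=\sigma+o(1)$, so $q_2/y=1+o(1)$. Consequently
$$|q_1|\le2|q_2|,\qquad(\log q_2)'=O(\log^2n)\tag{3.3}$$
for $N\le\operatorname{Re}x\le5N$, $|\operatorname{Im}x|\le\theta N/2$.

*Step 2: a rectangle.* The matrix $\lambda^{-m}\varpi^*M^{-1}$ is $E_{22}$ plus a polynomial in $1/\lambda$ without constant term. Choose $\eta$ so small that the coefficients of this polynomial are $o(|\lambda|^{1/2})$ for $\operatorname{Re}x>x_0$, $|x|\le10N$.

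Put $w=q_1/q_2$. The Möbius map $w(x+1)\mapsto w(x)$ and its derivative are $O(|\lambda|^{-1/2})$ on $|w|\le2$. Fix $J$. On the rectangle
$$\mathcal R=\{x_0<\operatorname{Re}x\le4N,\ |\operatorname{Im}x|\le\theta N/2\},$$
the bound (3.3) shows that $w$ differs by $O(|\lambda|^{-J/2})$ from the $J$-fold composite of these maps applied to $0$.

That composite is holomorphic and bounded for all values of the spectral parameter of modulus at least $|\lambda|^{1/2}$. Cauchy's estimate therefore gives
$$w=\sum_{1\le k<J}w_k(x)\lambda^{-k}+O(|\lambda|^{-J/2}),$$
with rational $w_k$ independent of $n$ and $J$. Inserting this in the difference equation gives
$$\log\frac{q_2}{\Omega}(x)-\log\frac{q_2}{\Omega}(x+1)=\ell_n+\sum_{1\le k<J}\rho_k(x)\lambda^{-k}+O(|\lambda|^{-J/2})\tag{3.4}$$
on $\mathcal R$. The $\rho_k$ are rational, with $\rho_k\lambda^{-k}=O(|\lambda|^{-k/2})$. Comparison with Step 1 at $x=2N$ shows that $\operatorname{Im}\ell_n\to0$.

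*Step 3: summation.* Using polynomials and polygamma functions, choose $f_k$ with $f_k(x)-f_k(x+1)=\rho_k(x)$ and $f_k(x_0+1)=0$. Then $f_k\lambda^{-k}=O(N)$ on $\mathcal R$. Put
$$\Lambda=\log(q_2/\Omega)+\ell_nx-\sum_{1\le k<J}f_k\lambda^{-k}.$$
By (3.4), $\Lambda(x)-\Lambda(x+1)=O(|\lambda|^{-J/2})$ on $\mathcal R$. By (3.3), $\Lambda-\Lambda(3N)=O(N\log^2n)$ on the disc of radius $\theta N/4$ about $3N$.

Apply Cauchy's estimate and sum from $x$ to $x+3N$. For every $i\ge1$ we obtain, locally uniformly,
$$\Lambda^{(i)}(x)=O(N^{2-i}+N|\lambda|^{-J/2}).$$
For large $i$ and $J$ this is smaller than any prescribed power of $1/n$. Taylor's formula, applied to the small differences of $\Lambda^{(i-2)},\dots,\Lambda$, gives the same bound successively for $\Lambda^{(i-1)},\dots,\Lambda'$.

Normalize $\gamma_n$ by $Z_{n,2}(x_0+1)=1$. The proposition follows with $\hat Z=\exp(\sum f_k\lambda^{-k})\,(\sum w_k\lambda^{-k},1)^t$. ∎

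On each branch, $\ell_n-d\log n$ is thus a bounded Puiseux series in $1/n$. The formal series satisfies
$$M(x)\hat Z(x)=\varpi^*(x)\lambda^{-m}\hat Z(x+1).\tag{3.5}$$

**Lemma 3.3.** *For $\operatorname{Re}x>x_0$, the vector $\hat Z(x)$ is not proportional over $\mathbb C((1/\lambda))$ to a vector in $\mathbb C[\lambda]^2$.*

*Proof.* Suppose it were. By (3.5), the invertible polynomial matrix $M(x+k-1)\cdots M(x)$ would send that polynomial vector to one of negative degree when $k$ is large. This is impossible. ∎

## 4. Zeros of the connection coefficient

Take $\zeta$, $j$, $\mathsf N$ and $\nu=\nu(\zeta)$ as in Section 2.2, and put $\mathsf T(x)=M(x-1)\cdots M(x-j)$. Then
$$\check q(x)=\varepsilon^j\mathsf T(x)\sigma q(j-x),\qquad\prod_{i=1}^j\varpi(x-i)=\varpi_0^j\,\frac{\Omega(j-x)}{\Omega(-x)}.$$
Proposition 3.2 and (3.1) now give, near $\zeta$,
$$c\,\check q=\gamma_ne^{\ell_nx}\frac{WS_\infty}{\Omega}\,\lambda^{-mj}\,\mathsf N\sigma Z_n(j-x),\tag{4.1}$$
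$$\frac{S_n}{\gamma_n^2S_\infty}=\det\big(\lambda^{-mj}\,\mathsf N\sigma Z_n(j-x),\,Z_n(x)\big).\tag{4.2}$$

**Proposition 4.1.** *(i) For every $\zeta$, we have $\operatorname{ord}_\zeta S_\infty\le\nu(\zeta)$.*

*(ii) If $\zeta$ is critical and not real, then $\operatorname{Re}\zeta\in\mathbb Q$ and $X_0$ is sparse.*

*(iii) If $\zeta$ is critical and real, then $2m\zeta\in\mathbb Z$ and $\nu=\operatorname{ord}_\zeta S_\infty=1$. Moreover, $\mathsf T$ is holomorphic at $\zeta$, $\mathsf T(\zeta)\in GL_2(\mathbb C[\lambda])$, and $\mathsf T(\zeta)\sigma\hat Z(j-\zeta)$ is proportional to $\hat Z(\zeta)$.*

*(iv) If all critical points lie in $\frac12\mathbb Z$, then $S_n$ is a nonzero constant multiple of $S_\infty$ for all large $n\in X_0$.*

*Proof.* (i) Put $\omega=\operatorname{ord}_\zeta S_\infty-\nu$. This is the order of the matrix $c\mathsf T$ at $\zeta$. If $\omega>0$, then $c\check q$ and $S_n$ vanish at $\zeta$, by (4.1) and (4.2). Then (3.1) gives $q(\zeta)=0$, a contradiction.

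Now let $\zeta$ be critical. We first derive a relation common to (ii) and (iii).

*The zeros near $\zeta$.* The function
$$\Delta_n=(x-\zeta)^\nu S_n/(\gamma_n^2S_\infty)$$
is holomorphic in a fixed disc about $\zeta$. By (4.2), it has an asymptotic expansion $\hat\Delta=(x-\zeta)^\nu+O(1/\lambda)$. Hence exactly $\nu$ of its zeros tend to $\zeta$.

The power sums of these zeros are contour integrals of $\Delta_n'/\Delta_n$, so they have asymptotic expansions. The roots of a monic polynomial depend Hölder continuously on its coefficients. Therefore the zeros are asymptotic, to all orders, to the $\nu$ Puiseux roots of $\hat\Delta$. We distinguish two cases.

*Case 1: some root is $\zeta+s$ with a nonzero Puiseux series $s$.* The corresponding zero $\zeta_n$ differs from $\zeta$, so it is a zero of $S_n$.

*Case 2: all roots equal $\zeta$.* Write $\mathsf N=(x-\zeta)^{-\nu}(\mathsf N_0(\lambda)+\cdots)$. Then
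$$\det(\mathsf N_0\sigma\hat Z(j-\zeta),\hat Z(\zeta))=0.$$
If $\mathsf N_0$ had rank one, either its kernel would contain $\sigma\hat Z(j-\zeta)$ or its image would contain $\hat Z(\zeta)$. Lemma 3.3 excludes both. Since $\det\mathsf N$ is independent of $\lambda$, it follows that $\mathsf N_0\in GL_2(\mathbb C[\lambda])$.

Now $Y(x)=\mathsf T(x)\sigma Y(j-x)$, and $Y$ vanishes at neither $\zeta$ nor $j-\zeta$. So $\mathsf T$ is holomorphic and invertible at $\zeta$. The identity $c\det\mathsf T=\varepsilon^jW(x)/W(j-x)$ shows that $c$ is holomorphic and nonzero there. Hence $\omega=0$, and the $\nu$ zeros of $\Delta_n$ are zeros of $S_n$. Let $\zeta_n$ be one of them, and put $s=0$.

*The relation.* Put $\Phi_n=-e^{-2\ell_nx}c\,\check q_2/q_2$. By (4.1), the function $(x-\zeta)^{-\omega}\Phi_n$ is holomorphic near $\zeta$ and has an asymptotic expansion in powers of $1/\lambda$. By (3.1),
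$$1-e^{2\ell_nx}\Phi_n=S_nY_2/q_2,\qquad\text{so}\qquad e^{2\ell_n\zeta_n}\Phi_n(\zeta_n)=1.\tag{4.3}$$

On a branch, $\Phi_n(\zeta_n)$ is asymptotic to a Puiseux series in $1/n$, possibly with a pole. Since $|e^{2\ell_n\zeta_n}|\asymp n^{2d\operatorname{Re}\zeta}$, this series is nonzero and $\operatorname{Re}\zeta\in\mathbb Q$. Taking logarithms in (4.3) gives
$$\Theta(n):=2d\,\big(i\operatorname{Im}\zeta+s(n)\big)\log n+\psi(n)\in2\pi i\mathbb Z+O(n^{-\infty}).\tag{4.4}$$
Here $s,\psi$ are formal Puiseux series in $1/n$ without poles, and $s$ has no constant term. The notation $O(n^{-\infty})$ means that the error is below any prescribed power of $1/n$ once the series are truncated late enough.

(ii) Truncate $s$ and $\psi$ so that the error in (4.4) is $O(n^{-2})$. For real $t\to\infty$,
$$\Theta'(t)=(2di\operatorname{Im}\zeta+o(1))/t.$$
So for large $n<n'$ in one branch,
$$|\Theta(n')-\Theta(n)|=(2d|\operatorname{Im}\zeta|+o(1))\log(n'/n).$$
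This is at least a positive constant times $1/n$. Hence $n$ and $n'$ cannot correspond to the same multiple of $2\pi i$, and $\log(n'/n)$ is bounded below by a positive constant. Each branch is therefore lacunary.

(iii) Here $\Theta(n)$ converges. By (4.4), $s(n)\log n$ agrees to all orders with a Puiseux series along an infinite set. This forces $s=0$, so we are in Case 2.

Then $\Phi_n$ is holomorphic at $\zeta$, and $e^{2\ell_n\zeta}\Phi_n(\zeta)=1+O(n^{-\infty})$. The first factor has size $|\lambda|^{2m\zeta}$, while the second has the size of an integer power of $|\lambda|$. Thus $2m\zeta\in\mathbb Z$.

Suppose $\nu\ge2$. By (4.3), $e^{2\ell_nx}\Phi_n-1$ has two zeros, counted with multiplicity, within $O(n^{-\infty})$ of $\zeta$. It is bounded by a power of $n$ in a fixed disc, so its derivative at $\zeta$ is $O(n^{-\infty})$. Therefore
$$2\ell_n=-\Phi_n'(\zeta)/\Phi_n(\zeta)+O(n^{-\infty}).$$
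The right side is asymptotic to a Laurent series in $1/\lambda$, while $\ell_n\sim m\log|\lambda|$. This contradiction gives $\nu=1$. The other assertions were obtained in Case 2.

(iv) By (4.2), $S_n/S_\infty$ is holomorphic at every non-critical point. Near a critical $\zeta\in\frac12\mathbb Z$, the function $S_n$ has exactly one zero $\zeta_n$, and $c$ is holomorphic and nonzero. The symmetries in Lemma 3.1 show that $2\zeta-\zeta_n$ is also a zero. Hence $\zeta_n=\zeta$.

Thus $S_n/S_\infty$ is entire and periodic. It is bounded by Lemma 3.1, hence constant. It is nonzero because (4.2) tends to $1$ away from the critical points. ∎

For Dunkl shift operators, (iii) also permits critical points in $\pm\frac14+\mathbb Z$. These force an additional symmetry. The proof adapts the classical argument for Serret's theorem on equivalent continued fractions.

**Proposition 4.2.** *If $H$ has a critical point in $\pm\frac14+\mathbb Z$, then the ratio of any two eigenpolynomials of $H$ is invariant under $x\mapsto-x-\frac12$.*

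*Proof.* Let $\zeta$ be that point, and put $\zeta'=j-\zeta$. Define
$$x_{(2i)}=-\zeta-i,\qquad x_{(2i+1)}=\zeta+i,$$
and define $x'_{(k)}$ in the same way from $\zeta'$.

Let $\mathbf r_{2i+1},\mathbf r_{2i}$ be the first and second rows of $M(\zeta+i-1)\cdots M(\zeta)$. Let $\mathbf r'_{2i+1},\mathbf r'_{2i}$ be those of $M(\zeta'+i-1)\cdots M(\zeta')(\mathsf T(\zeta)\sigma)^{-1}$. Every eigenpolynomial $p$, with eigenvalue $\lambda$, satisfies
$$p(x_{(k)})=\mathbf r_k(\lambda)Y(\zeta),\qquad p(x'_{(k)})=\mathbf r'_k(\lambda)Y(\zeta).$$
In each family, consecutive rows have a nonzero constant determinant.

Put $z=\hat Z(\zeta)$, and choose $\tilde z$ over $\mathbb C((1/\lambda))$ with $\det(z,\tilde z)=1$. Since $w_1=A$, formula (3.5) gives $\deg\mathbf r_kz=-k$. By Proposition 4.1(iii), there is an integer $l$ with $\deg\mathbf r'_{k+l}z=-k$.

Put $\xi_k=\mathbf r_k\tilde z/\mathbf r_kz$. Then
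$$\xi_{k+1}-\xi_k=\frac{\det(\mathbf r_k,\mathbf r_{k+1})}{(\mathbf r_kz)(\mathbf r_{k+1}z)}$$
has degree $2k+1$. So $\deg\xi_k=2k-1$ for large $k$. The same holds for $\xi'_k=\mathbf r'_{k+l}\tilde z/\mathbf r'_{k+l}z$. Consequently the polynomial
$$\det(\mathbf r_k,\mathbf r'_{k+l})=(\mathbf r_kz)(\mathbf r'_{k+l}z)(\xi'_k-\xi_k)$$
has negative degree and vanishes. Each row has coprime entries, so $\mathbf r'_{k+l}$ is a nonzero constant multiple of $\mathbf r_k$.

It follows that a nonconstant ratio $\rho$ of eigenpolynomials satisfies $\rho(x_{(k)})=\rho(x'_{(k+l)})$ for all large $k$. Note that $\zeta'-\zeta\in\frac12+\mathbb Z$. If $l$ were even, $\rho$ would have a nonzero period, which is impossible.

So $l=2l'+1$. With $u=\zeta'-\zeta+l'$, the even and odd values of $k$ give
$$\rho(x)=\rho(u-x)=\rho(-u-1-x).$$
These two reflections must coincide. Hence $u=-\frac12$. ∎

## 5. Classification

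### 5.1. Rigidity

**Lemma 5.1.** *Let two operators of the same kind satisfy the standing assumptions with the same $X_0$, $\lambda_n$ and $d$. If their functions $S_n$ are nonzero and proportional for infinitely many $n$, then the operators are Darboux transforms of each other.*

*Proof.* Mark the second operator by an index $0$. Multiply $q^0$ by a constant so that $S_n^0=S_n$. Since $c(x)=S_n(x)/S_n(-x)$, we have $c^0=c$. Put
$$G_n=(Y,q)(Y^0,q^0)^{-1}.$$
The difference equations give the first identity in (2.3) at $\lambda=\lambda_n$. Substituting $\check q=(S_nY-q)/c$ and its counterpart gives the second.

The matrix $G_n$ is holomorphic for $\operatorname{Re}x>x_0$, and by symmetry for $\operatorname{Re}x<-x_0$. By (2.3), its remaining poles lie in a fixed finite set and have bounded orders.

Its entries are products of one component of $Y$ or $Y^0$ with one component of $q^0$ or $q$, summed and divided by a constant multiple of $W^0$. By Lemma 3.1 and symmetry, they grow at most like a power of $|x|$ that is independent of $n$. Thus all $G_n$ lie in one finite-dimensional space of rational matrices.

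On that space, (2.3) is a linear system with coefficients polynomial in $\lambda$. For all but finitely many $\lambda$, its solution space is the specialization of the solution space over $\mathbb C(\lambda)$. Since $\det G_n\neq0$ and $|\lambda_n|\to\infty$, there is a solution over $\mathbb C[\lambda]$ with nonzero determinant. Lemma 2.2 applies. ∎

### 5.2. Construction of the classical operator

**Proposition 5.2.** *Under the standing assumptions, suppose that all critical points lie in $\frac12\mathbb Z$. Then the operator is a Darboux transform of an operator (I) or (III). For $H$ with $a+b=0$, this can be taken to be a Bannai–Ito operator.*

*Proof.* By Proposition 4.1, all zeros of $S_\infty$ are simple and lie in $\frac12\mathbb Z$. Hence
$$S_\infty=\text{const}\cdot\frac{\sin2\pi x}{\prod_{i=1}^{d+2}\sin\pi(x+\alpha_i)}$$
for some $\alpha_i$, with cancellation allowed. Shifting one $\alpha_i$ by an integer, we arrange that
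$$\sum\alpha_i-\tfrac12=\sum k_\alpha\alpha.\tag{5.1}$$

We construct a classical operator whose $\varpi^*$ is proportional to $\prod(x+\alpha_i)/(xx')$. It must also have an eigenpolynomial of degree $n$ with eigenvalue $\lambda_n$ for infinitely many $n\in X_0$. Its poles, and hence its critical points, lie in $\frac12\mathbb Z$. Proposition 4.1(iv), applied to both operators, and Lemma 5.1 will then finish the proof.

*Wilson type.* Take the operator (III) with the same $v$ and with coefficient
$$\hat a\,\frac{\prod_i(x+\frac12-\alpha_i)}{xx'},\qquad\hat a=a_d.$$
When $d=2$, we have $\sum k_\alpha\alpha=1-a_1/a_2$, so (5.1) also matches $a_1$. This operator is triangular on even polynomials, with the diagonal entries of Lemma 2.1(iii). For large $n$, the entry $\lambda_n$ differs from all earlier ones, which gives the required eigenpolynomial.

*Dunkl type.* Take $H_0=\hat A(R-I)+\hat B(TR-I)+\hat v$, where
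$$\hat A=\hat a\,\frac{\prod_{i\le d}(x+\alpha_i)}{x},\qquad\hat B=\hat b\,\frac{(x+1-\alpha_{d+1})(x+1-\alpha_{d+2})}{x'}.$$
The constant terms in their expansions are $\hat au$ and $\hat bu'$. Here $u'=1-\alpha_{d+1}-\alpha_{d+2}$, while $u=\alpha_1+\alpha_2$ for $d=2$ and $u=1$ for $d=1$. Opposite integer shifts of $\alpha_1$ and $\alpha_{d+1}$ preserve (5.1), so we may assume $uu'\ne0$. For $d=2$, condition (5.1) says that $u-u'=a_0/a-b_0/b$.

Choose $\hat a,\hat b$ so that $\hat a\hat b=ab$ if $d=2$, or $\hat a\hat b=a_0b$ if $d=1$, and so that $(\hat au+\hat bu')^2$ equals the right side of (2.1). This amounts to a quadratic equation for $\hat a$ with nonzero roots. If $a+b=0$, we can take $\hat a=a$ and $\hat b=b$. A suitable $\hat v$ now makes the relations (2.1) for $H$ and $H_0$ identical.

For even $n$, the operator $H_0$ preserves the polynomials of degree at most $n$. Let $a,a_0,b,b_0$ now denote its own expansion coefficients. Modulo polynomials of degree at most $n-2$, the matrix of $H_0-\hat v$ in the basis $x^n,x^{n-1}$ is
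$$\begin{pmatrix}bn&-2(a+b)\\\frac12bn^2+b_0n&-2(a_0+b_0)-bn\end{pmatrix}.$$
Its characteristic equation, in the unknown $\lambda-\hat v$, is (2.1). For large $n\in X_0$, the number $\lambda_n$ is thus an eigenvalue of this block of $H_0$ and of no earlier block. So it has an eigenpolynomial of degree $n$ or $n-1$.

The degree can be $n-1$ only when $a+b=0$, and then the two roots of (2.1) belong to the degrees $n$ and $n-1$. Replacing $H_0$ by a suitable constant minus $H_0$ preserves (2.1) and exchanges these roots. For one of the two choices, degree $n$ occurs for infinitely many $n\in X_0$. ∎

### 5.3. Proofs of the main results

*Proof of Theorem 1.2.* Apply the reductions of Section 2.1 to each infinite parity class of $X$. If there is a non-real critical point, then Proposition 4.1(ii) shows that this class is sparse. By Section 2.2, some coefficient then has a non-real pole with rational real part.

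It therefore suffices to prove that, under the standing assumptions, an operator whose critical points are all real is a Darboux transform of a classical one. For $L$, this follows from Propositions 4.1(iii) and 5.2. The same holds for $H$, unless it has a critical point in $\pm\frac14+\mathbb Z$.

In that remaining case, fix an eigenpolynomial $p$ and put $g(x)=p(-x-\frac12)$. By Proposition 4.2, the operator $H'=gHg^{-1}$ has infinitely many independent eigenpolynomials that are even in $t=2x+\frac12$.

On even functions of $t$, the operators $TR$ and $R$ act as the shifts $t\mapsto t+1$ and $t\mapsto t-1$. Subtract from the eigenvalue equation its image under $t\mapsto-t$. The result is a difference equation of order at most two, independent of $\lambda$, with infinitely many independent polynomial solutions. Its coefficients must vanish. Hence
$$H'=\mathcal A(t)TR+\mathcal A(-t)R+\mathcal C(t),\qquad\mathcal C\text{ even}.$$

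Let $L'$ be the operator of Wilson type in $t$ with coefficients $\mathcal A,\mathcal C$. It has infinitely many eigenpolynomials, and $\mathcal A=O(t)$. Since
$$\mathsf M_{H'}(x)=\mathsf M_{L'}(2x+1)\,\mathsf M_{L'}(2x)$$
and conjugation preserves $\nu$, all critical points of $L'$ are real. So $L'$ is a Darboux transform of an operator (III) with $\deg P=3$.

Let $\tau$ be the reflection $t\mapsto-t$. Split a difference operator in $t$ that commutes with $\tau$ as $\mathcal F_0+\mathcal F_1$, according to even and odd shifts. The map $\mathcal F_0+\mathcal F_1\mapsto\mathcal F_0+\mathcal F_1\tau$ is an algebra homomorphism into the algebra generated by $\mathbb C(x)$, $R$ and $TR$. It sends $L'$ to $H'$, and (III) to (II). Applying it to (1.1) completes the proof. ∎

*Proof of Theorem 1.1.* By Lemma 2.1(i), $H$ has linear growth and $a+b=0$. A ratio of polynomials whose degrees have opposite parities cannot be invariant under $x\mapsto-x-\frac12$. So Proposition 4.2 excludes critical points in $\pm\frac14+\mathbb Z$. The preceding proof then ends with Proposition 5.2, which gives a Bannai–Ito operator. ∎

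*Proof of Corollary 1.3.* Clearly 2 implies 3, and Theorem 1.2 shows that 3 implies 1.

Assume 1. By the triangular forms in Section 5.2, the classical operator has eigenpolynomials $P_n$ of all large even degrees $n$, with eigenvalues $\lambda_n\to\infty$. The rational eigenfunctions $\mathcal FP_n$ have a common denominator $g$, which can be taken even in the Wilson case. The identity $\mathcal B\mathcal FP_n=\pi(\lambda_n)P_n$ shows that they are nonzero for large $n$ and have degrees $n+O(1)$. This proves 2. ∎

## 6. Concluding remarks

Apart from the sparse alternative, allowing infinitely many missing degrees adds nothing to the Darboux transforms of (I)–(III). No orthogonality was used, so the result applies whatever measure is chosen.

Three questions remain open here.

1. We know no non-classical operator with infinitely many eigenpolynomials, but we have not excluded one. Its degrees would have to solve (4.4) at a non-real critical point, and ruling this out appears to be a Diophantine problem.
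2. Dunkl shift operators of faster than linear growth are not covered. By Lemma 2.1(i), if such an operator has infinitely many eigenpolynomials, their degrees all have the same parity.
3. We obtain the intertwining relations (1.1), but we do not claim that $\mathcal F$ factors into the first-order steps of [10].

## Appendix A. Proof of (3.2)

Put
$$\mathsf P=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad\Xi=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$
For $H$, with $\rho=A/B$ and $\beta=1+(\lambda-V)/B$, direct multiplication gives
$$\mathsf P^{-1}M^{-1}\mathsf P=\frac{\beta\beta^*-1}{2\rho}\,\Xi+\begin{pmatrix}\beta^*&-\beta^*-\frac{\rho^*}{\rho}\beta-2\rho^*\\0&\frac{\rho^*}{\rho}\beta\end{pmatrix}.$$
For $L$, with $\rho=A(x')/A(-x')$, it gives
$$\mathsf P^{-1}M^{-1}\mathsf P=\frac{\lambda-V(x')}{2A(-x')}\,\Xi+\begin{pmatrix}1&-1-\rho\\0&\rho\end{pmatrix}.$$

All estimates below are uniform in $\Sigma$ as $n\to\infty$ along a branch. We use $1/|x|=o(\min(1,|h|))$. For $H$, we also use $\beta+\beta^*-2=O(|\lambda|/|x|^2)$, which holds because a $*$-invariant rational function vanishing at infinity is $O(x^{-2})$.

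*The case $d=2$.* For $H$, put $\mu=\lim\lambda_n/(bn)$. Then $\rho\to-\mu^2$, $\beta=1+\mu h+o(h)$ and $\beta^*=1-\mu h+o(h)$. For $L$, put $\mu=0$. In both cases $\mathsf P^{-1}M^{-1}\mathsf P$ equals
$$\mathsf K(h)=\frac{h^2}2\,\Xi+\begin{pmatrix}1-\mu h&2\mu^2-2\\0&1+\mu h\end{pmatrix}$$
up to errors $o(\upsilon)$ on the diagonal, $o(|h|^2)$ below it, and $o(1+|h|^2)$ above it. Conjugation by $\mathsf D=\operatorname{diag}(1,h/(1+h))$ makes all these errors $o(\upsilon)$.

We have $\det\mathsf K=1$ and $\operatorname{tr}\mathsf K=2+h^2$. Let $\kappa$ be the eigenvalue exceeding $1$ for $h>0$. The matrix
$$\frac{\mathsf D^{-1}\mathsf K\mathsf D-I}{h(1+h)}$$
is holomorphic near the arc $[0,\infty]$ of the Riemann sphere. Its eigenvalues are distinct along the whole arc: they are $\pm1$ at $h=0$, and the matrix equals $\Xi/2$ at $h=\infty$.

*The case $d=1$.* For $H$, we have $\rho\sim a_0/(bx)$, $\rho^*/\rho=-1+O(1/x)$, and $\beta,\beta^*=1+o(h)$. For $L$, we have $\rho=-1+O(1/x)$. In both cases the coefficient of $\Xi$ is $-h(1+o(1))$. Thus
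$$-\mathsf P^{-1}M^{-1}\mathsf P=\mathsf K(h)+o(h),\qquad\mathsf K=h\,\Xi-\operatorname{diag}(1,-1).$$
The eigenvalues of $\mathsf K$ are $\kappa=h+\sqrt{1+h^2}$ and $-1/\kappa$. The matrix $\mathsf K/(1+h)$ is holomorphic with distinct eigenvalues near $[0,\infty]$. Put $\mathsf D=I$.

*Diagonalization.* In both cases there is an invertible matrix $\mathsf G(h)$, holomorphic near $[0,\infty]$, that conjugates $\mathsf D^{-1}\mathsf K\mathsf D$ to $\operatorname{diag}(\kappa,\varepsilon/\kappa)$. It can be normalized by $\mathsf P\mathsf G(\infty)=\sigma$. A neighbourhood of the arc contains a closed sector $|\arg h|\le\theta$, and the stated properties of $\kappa$ hold when $\theta$ is small.

Put $U=\mathsf P\mathsf D\mathsf G$. Since $h/(1+h)=n/(x+n)$,
$$U(n/x)^{-1}U(n/(x+1))=I+O\big((|x|+n)^{-1}\big).$$
Multiplied by a matrix of norm $O((1+|h|)^d)$, this contributes an error $O(\upsilon/n)$. This proves (3.2). ∎

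## References

1. E. Bannai, T. Ito, *Algebraic Combinatorics I: Association Schemes*, Benjamin/Cummings, 1984.
2. G. D. Birkhoff, General theory of linear difference equations, Trans. Amer. Math. Soc. 12 (1911).
3. S. Bochner, Über Sturm-Liouvillesche Polynomsysteme, Math. Z. 29 (1929).
4. A. J. Durán, Exceptional Charlier and Hermite orthogonal polynomials, J. Approx. Theory 182 (2014).
5. M. Á. García-Ferrero, D. Gómez-Ullate, R. Milson, A Bochner type characterization theorem for exceptional orthogonal polynomials, arXiv:1603.04358.
6. V. X. Genest, L. Vinet, A. Zhedanov, The non-symmetric Wilson polynomials are the Bannai–Ito polynomials, arXiv:1507.02995.
7. F. A. Grünbaum, L. Haine, The q-version of a theorem of Bochner, J. Comput. Appl. Math. 68 (1996).
8. M. van Hoeij, Finite singularities and hypergeometric solutions of linear recurrence equations, J. Pure Appl. Algebra 139 (1999).
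9. M. E. H. Ismail, A generalization of a theorem of Bochner, J. Comput. Appl. Math. 159 (2003).
10. Y. Luo, S. Tsujimoto, Exceptional Bannai–Ito polynomials, arXiv:1711.08049.
11. S. Odake, R. Sasaki, Multi-indexed Wilson and Askey–Wilson polynomials, arXiv:1207.5584.
12. E. M. Rains, The (noncommutative) geometry of difference equations, arXiv:2504.16187.
13. S. Tsujimoto, L. Vinet, A. Zhedanov, Dunkl shift operators and Bannai–Ito polynomials, arXiv:1106.3512.
14. L. Vinet, A. Zhedanov, Generalized Bochner theorem: characterization of the Askey–Wilson polynomials, arXiv:0712.0069.
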